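\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title{Non-termination of the anticanonical minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newtheorem{stepb}{Step}
\newtheorem{stepc}{Step}
\newtheorem{stepd}{Step}

\newcommand{\NE}{\overline{\rm NE}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{abstract}
We show that the anticanonical minimal model program of Choi--Jang--Lee \cite{cjl} need not terminate in any dimension at least three. On the blow-up of $\mathbb{P}^{3}$ at twelve suitable points, the program continues forever for every choice of extremal rays. Infinite sequences of anticanonical flips also occur on smooth threefolds with big anticanonical divisor.
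\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this article are defined over $\mathbb{C}$.

Choi, Jang and Lee \cite{cjl} constructed a minimal model program for $-(K_{X}+\Delta)$, where $(X,\Delta)$ is a projective $\mathbb{Q}$-factorial klt pair and $-(K_{X}+\Delta)$ is pseudo-effective. It contracts or flips those $(K_{X}+\Delta)$-positive extremal rays which are {\em admissible} (see \ref{sayadm}), and it stays within the class of klt pairs. It stops when no such ray is left. The last pair is then an anticanonical minimal model or a so-called non-admissible model. Termination is left open in \cite{cjl}. Assuming it, the authors show that potentially klt pairs have models of the first kind, and that all other pairs have models of the second kind.

Our main results answer the termination problem in the negative. The first one shows that no rule for choosing the rays can make the program stop.

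\begin{thm}\label{thmmain}
Let $\Gamma\subset\mathbb{P}^{3}$ be the cycle of four lines $\{x_{0}x_{1}=x_{2}x_{3}=0\}$. Take a cubic surface meeting $\Gamma$ transversally at twelve smooth points of $\Gamma$, and let $X$ be the blow-up of $\mathbb{P}^{3}$ at these points. Then $|-K_{X}|$ contains a simple normal crossing divisor. For any finite sequence
$$X=X_{0}\dashrightarrow X_{1}\dashrightarrow\cdots\dashrightarrow X_{n}\qquad(n\geq0)$$
of steps of the anticanonical minimal model program, the following hold.
\begin{enumerate}
\item[(i)] $\NE(X_{n})$ has a $K_{X_{n}}$-positive extremal ray.
\item[(ii)] Every such ray is admissible and its contraction is small. Its flip is $\mathbb{Q}$-factorial and klt.
\end{enumerate}
Hence every anticanonical minimal model program of $X$ is an infinite sequence of flips. The same is true for $X\times\mathbb{P}^{m}$ for any $m\geq1$.
\end{thm}

\begin{thm}\label{thmbig}
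There is a smooth projective rational threefold $X$ such that $-K_{X}$ is big, $|-K_{X}|$ contains a simple normal crossing divisor, and $X$ has an anticanonical minimal model program consisting of infinitely many flips.
\end{thm}

On a surface each step lowers the Picard number, so dimension three is optimal. The threefold in Theorem \ref{thmmain} lies just outside the potentially klt class: its potential log discrepancies are nonnegative, and some of them vanish (Proposition \ref{proppklt}). We make no claim about termination for potentially klt pairs.

Related infinite phenomena are known. Lesieutre \cite{lesieutre} found an infinite sequence of flops on a blow-up of $\mathbb{P}^{3}$, all negative for one irrational divisor class. Those steps are $K$-trivial. Hacking, Tevelev and Urz\'ua \cite{htu} described infinite families of threefold antiflips attached to one surface singularity. Those antiflips come from different smoothings, and they are not successive steps of one program.

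The main difficulty in producing successive steps is that each antiflip makes the singularities worse, and there is no general reason for the next one to exist. We use a cycle of boundary curves which contracts to a non-rational point. The cycle plays two roles. First, its cohomology survives on every small model with rational singularities. By Kawamata--Viehweg vanishing, each of our models therefore contains a $K$-positive curve. Second, this cohomology is invisible near any single component. This gives each component a toric neighborhood, in which we perform the antiflip. The argument for toric neighborhoods is a variant of that of Nicaise--Xu--Yu \cite{nxy}. Combinatorially the flips are switches of diagonals in a triangulated annulus, as in the theory of cluster algebras \cite{fst}.

The varieties in Theorem \ref{thmmain} do not repeat, even up to abstract isomorphism:

\begin{cor}\label{corindex}
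Let $X=X_{0}\dashrightarrow X_{1}\dashrightarrow\cdots$ be any anticanonical minimal model program of the threefold in Theorem \ref{thmmain}. Then
$$-32=(-K_{X_{0}})^{3}<(-K_{X_{1}})^{3}<(-K_{X_{2}})^{3}<\cdots<0.$$
In particular, the $X_{n}$ are pairwise non-isomorphic, and the Cartier index of $K_{X_{n}}$ tends to infinity.
\end{cor}

\begin{cor}[cf.~{\cite[Theorem E]{bchm}}]\label{cormodels}
There are projective log canonical threefold pairs $(X_{n},\Theta_{n})$, $n\geq0$, such that
\begin{itemize}
\item $(X_{0},\Theta_{0})$ is log smooth, and all the pairs are crepant and isomorphic to it in codimension one,
\item $K_{X_{n}}+\Theta_{n}$ is semi-ample and big, and
\item the varieties $X_{n}$ are $\mathbb{Q}$-factorial, klt and pairwise non-isomorphic.
\end{itemize}
\end{cor}

Thus finiteness of minimal models for klt pairs of log general type does not extend to $\mathbb{Q}$-factorial log canonical minimal models, even up to isomorphism. We do not require these models to be dlt. Hu--Huang \cite[Section 1]{huhuang}, following Koll\'ar, gave an example with infinitely many weak lc models, but the underlying varieties there are not klt.

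The article is organized as follows. Section \ref{sec1} fixes the terminology. In Section \ref{sec2} we introduce annular models and show that each of them can be flipped to another one. In Section \ref{sec3} we construct annular models and prove the results above.

\section{Preliminaries}\label{sec1}

\subsection{Notations and definitions}
For the standard notions of the minimal model program we refer to \cite{km}. We write $A(E,X,\Delta)$ for the log discrepancy of a prime divisor $E$ over a pair $(X,\Delta)$.

\begin{say}[Admissible rays, {\cite{cjl}}]\label{sayadm}
We only need the case $\Delta=0$. Let $X$ be a projective $\mathbb{Q}$-factorial klt variety, and let $E$ be a prime divisor over $X$. For a big $\mathbb{R}$-divisor $D$, let $\sigma_{E}(D)$ be the infimum of ${\rm ord}_{E}(D')$ over all effective $D'\equiv D$. For a pseudo-effective $D$, put $\sigma_{E}(D)=\lim_{\epsilon\to0^{+}}\sigma_{E}(D+\epsilon A)$ with $A$ ample. The triple $(X,0,D)$ is {\em potentially klt} if
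$$\inf_{E}\,\bigl(A(E,X,0)-\sigma_{E}(D)\bigr)>0.$$
When $D=-K_{X}$, the numbers in this formula are the {\em potential log discrepancies} of $X$ (see \cite{choipark}), and $X$ is called {\em potentially klt} if the inequality holds.

An extremal ray of $\NE(X)$ is {\em admissible} if it is $(K_{X}+D)$-negative for some potentially klt triple $(X,0,D)$ with $D$ big. If $D$ is effective and big and $(X,D)$ is klt, then $(X,0,D)$ is potentially klt, because $\sigma_{E}(D)\leq{\rm ord}_{E}(D)$. We will check admissibility in this way.
\end{say}

\begin{say}[The anticanonical minimal model program, {\cite{cjl}}]
Suppose that $-K_{X}$ is pseudo-effective. Let $\varphi\colon X\to R$ be the contraction of an admissible $K_{X}$-positive extremal ray. If $\varphi$ is divisorial, a {\em step} of the program replaces $X$ by $R$. If $\varphi$ is small, it replaces $X$ by the flip $X^{+}\to R$, which is the small modification on which $-K_{X^{+}}$ is relatively ample. The program goes on as long as an admissible $K$-positive extremal ray exists.
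\end{say}

\subsection{Toroidal pairs and dual surfaces}

\begin{say}[Stratum curves]
Let $X$ be a normal threefold and let $B$ be a reduced divisor. We say that $(X,B)$ is {\em simplicial toroidal} at a point if its analytic germ there is isomorphic to a germ of a simplicial toric threefold with its toric boundary. Such a point is a klt singularity of $X$, and in particular a rational one. The torus orbits define the local {\em strata}. Exactly three local branches of $B$, and the closures of exactly three one-dimensional local strata, pass through a zero-dimensional stratum. These three curve germs are smooth.

Let $C\subset X$ be an irreducible compact curve along which $(X,B)$ is simplicial toroidal. We call $C$ a {\em stratum curve} if its normalization is $\mathbb{P}^{1}$, exactly two points of the normalization map to zero-dimensional strata, and $C$ is a one-dimensional stratum near each of its other points. The two special points are the {\em ends} of $C$. Along the complement $C^{\circ}\simeq\mathbb{C}^{*}$ of the ends, $B$ has two local branches. They are distinct branches at each end, so monodromy along $C^{\circ}$ does not exchange them.
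\end{say}

\begin{say}[Dual surfaces]\label{saydual}
Let $Z$ be a finite union of stratum curves. For each zero-dimensional stratum $p\in Z$, take a triangle whose vertices are the three branches of $B$ at $p$ and whose sides are the three one-dimensional local strata. Each component $C$ of $Z$ determines two sides, one for each end. We glue these sides, matching their vertices by following the two branches of $B$ along $C$. The result is a compact surface with boundary, which we denote by $\Sigma(X,B,Z)$. If all its vertices lie on its boundary, it retracts onto the graph which has a vertex for each triangle and an edge for each component of $Z$.
\end{say}

\section{Flips of annular models}\label{sec2}
In this section $T$ is a normal projective threefold and $w\in T$ is a point. We prove two lemmas and a proposition on the following class of modifications of $T$.

\begin{defn}\label{defann}
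An {\em annular model} over $(T,w)$ consists of a projective birational morphism $\pi\colon X\to T$ from a normal $\mathbb{Q}$-factorial threefold and a reduced divisor $B$ on $X$, such that $Z=\pi^{-1}(w)_{\rm red}$ satisfies the following conditions.
\begin{enumerate}
\item[(A1)] $Z$ is a curve, $X\setminus Z$ is smooth, and $\pi$ is an isomorphism on $X\setminus Z$.
\item[(A2)] $(X,B)$ is simplicial toroidal along $Z$, and every component of $Z$ is a stratum curve.
\item[(A3)] $\Sigma(X,B,Z)$ is an annulus, and all its vertices lie on its boundary.
\item[(A4)] The classes of the components of $Z$ are linearly independent in $N_{1}(X)$.
\item[(A5)] $R^{1}\pi_{*}\cO_{X}$ has length one.
\end{enumerate}
\end{defn}

By (A1) and (A2), the threefold $X$ is klt.

\begin{lem}\label{lemcont}
Let $(X,B)$ be an annular model and let $C$ be a component of $Z$.
\begin{enumerate}
\item[(i)] $C$ is a smooth rational curve, and its ends are distinct points of $X$.
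\item[(ii)] A holomorphic line bundle defined near $C$ and of degree zero on $C$ is trivial on a neighborhood of $C$.
\item[(iii)] There is a birational morphism $\varphi\colon X\to R$ over $T$, onto a normal projective threefold, whose exceptional locus is $C$. Moreover, $\mathbb{R}_{\geq0}[C]$ is an extremal ray of $\NE(X)$ and $\varphi$ is its contraction.
\end{enumerate}
\end{lem}

\begin{proof}
We divide the proof into four steps.

\begin{step}
Suppose that both ends of $C$ map to the same point of $X$. Then two sides of one triangle of $\Sigma(X,B,Z)$ are glued to each other. If the gluing fixes their common vertex, that vertex is interior. Otherwise the surface contains a M\"obius band. Both cases contradict (A3), and (i) follows.
\end{step}

\begin{step}
We contract $C$ analytically, by the argument of the Zariski--Fujita theorem (cf.~\cite{fujita}).

Let $U$ be a small Stein neighborhood of $w$ and put $V=\pi^{-1}(U)$. On each component $C'\neq C$ of $Z$ pick a general point, and a germ of a holomorphic function which vanishes at that point but not on all of $C'$. After shrinking $U$, these germs define an effective Cartier divisor $G$ on $V$ which is finite over $U$. It misses $C$ and meets all other components of $Z$. Since $G$ is finite over $U$, we have exact sequences
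$$\pi_{*}\cO_{V}(kG)\to\pi_{*}\cO_{G}(kG)\to R^{1}\pi_{*}\cO_{V}((k-1)G)\to R^{1}\pi_{*}\cO_{V}(kG)\to0.$$
The last two terms have finite length. So for $k\gg0$ the map between them is bijective, and the first map is surjective. Then $kG$ is $\pi$-free. By Stein factorization we obtain
$$V\overset{\varphi}{\longrightarrow}V_{1}\overset{\psi}{\longrightarrow}U,$$
where $V_{1}$ is normal and $\varphi$ contracts exactly $C$. Put $z=\varphi(C)$.
\end{step}

\begin{step}
We prove (ii). The fibers of $\psi$ have dimension at most one, so $R^{2}\psi_{*}\cO_{V_{1}}=0$. By the Leray spectral sequence, the restriction map
$$\rho\colon(R^{1}\pi_{*}\cO_{V})_{w}\to(R^{1}\varphi_{*}\cO_{V})_{z}$$
is surjective. Every unit of $\cO_{U,w}$ has a logarithm. Hence the exponential sequence gives an injection
$$H^{1}(Z,\mathbb{Z})=(R^{1}\pi_{*}\mathbb{Z})_{w}\hookrightarrow(R^{1}\pi_{*}\cO_{V})_{w}.$$
The group on the left is nonzero, because the graph in \ref{saydual} contains a cycle by (A3). The space on the right is one-dimensional by (A5). It is therefore spanned by the image of an integral class. The restriction of that class to $C$ lies in $H^{1}(C,\mathbb{Z})=0$. Thus $\rho=0$, and so $R^{1}\varphi_{*}\cO_{V}=0$. The exponential sequence now shows that $(R^{1}\varphi_{*}\cO_{V}^{*})_{z}\to H^{2}(C,\mathbb{Z})$ is injective. This is (ii).
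\end{step}

\begin{step}
We prove (iii). By (A4) there is a Cartier divisor $N$ on $X$ with $N\cdot C=0$ which is positive on all other components of $Z$. By (ii), $\cO_{V}(N)$ is the pullback of a line bundle on $V_{1}$. That bundle is positive on each curve in $\psi^{-1}(w)$, so it is $\psi$-ample after shrinking $U$. By GAGA, $N$ is $\pi$-semi-ample in the algebraic sense. It defines the required morphism $\varphi\colon X\to R$.

Let $A$ be an ample divisor on $R$. If $D\cdot C>0$, then $D+k\varphi^{*}A$ is ample for $k\gg0$. Hence a class in $\NE(X)$ orthogonal to $\varphi^{*}A$ is nonnegative on every such $D$, and so it lies in $\mathbb{R}_{\geq0}[C]$. This shows that the ray is extremal.\qedhere
\end{step}
\end{proof}

\begin{lem}[cf.~\cite{nxy}]\label{lemtoric}
In the situation of Lemma \ref{lemcont}, there are vectors $v_{1},\dots,v_{4}$ in a lattice of rank three with the following properties.
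\begin{enumerate}
\item[(i)] The three-dimensional cones $\langle v_{1},v_{2},v_{3}\rangle$ and $\langle v_{1},v_{2},v_{4}\rangle$ form a fan $\Phi$. The analytic germ of $(X,B)$ along $C$ is isomorphic to the germ of the toric pair of $\Phi$ along its compact curve.
\item[(ii)] There is a relation $a_{3}v_{3}+a_{4}v_{4}=a_{1}v_{1}+a_{2}v_{2}$ with all $a_{i}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ and $q$ be the ends of $C$. On a small analytic neighborhood $V$ of $C$, the divisor $B$ has four branches. Two of them, $D_{1}$ and $D_{2}$, contain $C$. The branch $D_{3}$ meets $C$ only at $p$, and $D_{4}$ meets $C$ only at $q$. We may assume that $D_{3}\cap D_{4}=\emptyset$.

\begin{stepb}
We construct the lattice.

Let $M_{p}$ and $M_{q}$ be the groups of germs of Cartier divisors supported on $B$ at $p$ and at $q$. They are the character lattices of the local toric models. Let $M_{C}\subset\mathbb{Z}D_{1}+\mathbb{Z}D_{2}$ be the corresponding group at a point of $C^{\circ}$. It does not depend on the point. In the local toric model we see that $M_{p}\to M_{C}$ is surjective. Its kernel is generated by a positive multiple $G_{p}$ of $D_{3}$, whose local equation restricts to a uniformizer of $C$ at $p$. Define $G_{q}$ in the same way. Then $G_{p}\cdot C=G_{q}\cdot C=1$.

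The group of Cartier divisors on $V$ supported on $B$ is $M_{p}\times_{M_{C}}M_{q}$. Let $M$ be its subgroup of divisors of degree zero on $C$. An element of $M_{p}$ extends to a Cartier divisor on $V$, uniquely up to multiples of $G_{q}$. Exactly one of the extensions has degree zero. Hence $M\to M_{p}$ is an isomorphism, and so is $M\to M_{q}$.

Let $v_{i}\in{\rm Hom}(M,\mathbb{Z})$ be the function giving the coefficient of $D_{i}$. Then $\sigma_{p}=\langle v_{1},v_{2},v_{3}\rangle$ and $\sigma_{q}=\langle v_{1},v_{2},v_{4}\rangle$ are the cones of the local toric models at $p$ and $q$. The element $m_{0}=G_{p}-G_{q}\in M$ vanishes on $v_{1}$ and $v_{2}$, is positive on $v_{3}$, and is negative on $v_{4}$. So the two cones form a fan $\Phi$.
\end{stepb}

\begin{stepb}
We construct the isomorphism in (i).

Apply Lemma \ref{lemcont} (ii) to a basis of $M$ and shrink $V$. We obtain meromorphic functions $\chi^{m}$, $m\in M$, with ${\rm div}(\chi^{m})=m$ and $\chi^{m+m'}=\chi^{m}\chi^{m'}$. Those with $m\in\sigma_{p}^{\vee}$ are holomorphic on $V\setminus D_{4}$, and those with $m\in\sigma_{q}^{\vee}$ are holomorphic on $V\setminus D_{3}$. They define a holomorphic map $h$ from $V$ to the toric variety of $\Phi$, and the inverse image of the toric boundary is $B\cap V$. The function $\chi^{m_{0}}|_{C}$ has one simple zero and one simple pole. So $h$ maps $C$ isomorphically onto the compact invariant curve.

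We check that $h$ is a local isomorphism at every point of $C$. At $p$, let $y^{m}$ be the monomials of the local toric model. Then $\chi^{m}=u_{m}y^{m}$ with units $u_{m}$. Filter the completed local ring by a weight in the interior of $\sigma_{p}$. On the associated graded ring, $h^{*}$ multiplies each monomial by a nonzero constant. Thus $h^{*}$ is an isomorphism of completed local rings. The same argument applies at $q$.

At a point $c\in C^{\circ}$, the local model is the product of a toric surface germ and a disc with coordinate $s$. Choose a splitting $M\simeq M_{C}\oplus\mathbb{Z}m_{0}$. For $m\in M_{C}$ the function $\chi^{m}$ is again a unit times a monomial. The function $\chi^{m_{0}}-\chi^{m_{0}}(c)$ restricts to a uniformizer of $C$. Give $s$ a positive weight smaller than the weights of all nonconstant monomials of the surface germ. Then $h^{*}$ is again an isomorphism on associated graded rings.

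Since $h$ is injective on the compact set $C$ and is a local isomorphism along it, $h$ is an isomorphism on a neighborhood of $C$.
\end{stepb}

\begin{stepb}
We prove (ii). Every element of $M$ has degree zero on $C$, so
$$\sum_{i=1}^{4}(D_{i}\cdot C)\,v_{i}=0.$$
The numbers $D_{3}\cdot C$ and $D_{4}\cdot C$ are positive. The morphism $\varphi$ contracts $C$ to a point and is an isomorphism on the rest of the normal surface $D_{2}$. Hence $C$ has negative self-intersection on $D_{2}$. Since $D_{1}|_{D_{2}}$ is a positive multiple of $C$, we get $D_{1}\cdot C<0$. By symmetry $D_{2}\cdot C<0$.\qedhere
\end{stepb}
\end{proof}

\begin{prop}\label{propflip}
Let $(X,B)$ be an annular model over $(T,w)$. Then $Z$ has a component $C$ with $K_{X}\cdot C>0$. For any such component the following hold.
\begin{enumerate}
\item[(i)] The extremal ray $\mathbb{R}_{\geq0}[C]$ is admissible, and its contraction is small.
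\item[(ii)] Its flip $X^{+}$, together with the birational transform $B^{+}$ of $B$, is an annular model over $(T,w)$.
\item[(iii)] $(-K_{X^{+}})^{3}>(-K_{X})^{3}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that no component of $Z$ is $K_{X}$-positive. Then $-K_{X}$ is $\pi$-nef. It is also $\pi$-big, because $\pi$ is birational. Since $X$ is klt, the relative Kawamata--Viehweg vanishing theorem gives $R^{1}\pi_{*}\cO_{X}=0$. This contradicts (A5).

Now fix a $K_{X}$-positive component $C$. Let $\varphi\colon X\to R$ be as in Lemma \ref{lemcont}, and put $z=\varphi(C)$.

\begin{stepc}
We construct $X^{+}$.

By Lemma \ref{lemtoric}, the cone $\sigma=\langle v_{1},v_{2},v_{3},v_{4}\rangle$ is a cone over a convex quadrilateral, and $\Phi$ is its subdivision along the diagonal $\langle v_{1},v_{2}\rangle$. The contraction of $C$ to a normal point is unique. So $(R,z)$ is analytically the toric singularity of $\sigma$. The subdivision along the other diagonal $\langle v_{3},v_{4}\rangle$ is the toric flip (cf.~\cite{reid}). A divisor which is negative on $C$ is positive on the flipped curve $C^{+}$. In particular, the anticanonical divisor is relatively ample on the toric flip.

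It follows that $\bigoplus_{m\geq0}\cO_{R}(-mK_{R})$ becomes finitely generated over the analytic local ring at $z$. By faithful flatness it is finitely generated over $\cO_{R,z}$. Moreover, $K_{R}$ is $\mathbb{Q}$-Cartier outside $z$. Therefore
$$\varphi^{+}\colon X^{+}={\rm Proj}_{R}\bigoplus_{m\geq0}\cO_{R}(-mK_{R})\longrightarrow R$$
is a projective birational morphism. It is an isomorphism outside $z$, and over a neighborhood of $z$ it is the toric flip. In particular $X^{+}$ is klt.
\end{stepc}

\begin{stepc}\label{stepadm}
We prove (i). Take an ample divisor $A$ on $R$ such that $-K_{X^{+}}+\varphi^{+*}A$ is ample. Choose an effective $\mathbb{Q}$-divisor $\Delta^{+}\sim_{\mathbb{Q}}-K_{X^{+}}+\varphi^{+*}A$ such that $(X^{+},\Delta^{+})$ is klt. Its birational transform $\Delta$ on $X$ is big, and $K_{X}+\Delta\sim_{\mathbb{Q}}\varphi^{*}A$. Both pairs are crepant to the same pair on $R$, so $(X,\Delta)$ is klt.

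By Lemma \ref{lemtoric} we have $(K_{X}+B)\cdot C=0$, and hence $B\cdot C<0$. Put $D=\Delta+\epsilon B$ for a small rational number $\epsilon>0$. Then $D$ is big, $(X,D)$ is klt, and
$$(K_{X}+D)\cdot C=\epsilon B\cdot C<0.$$
By \ref{sayadm} the ray is admissible. We also see that $X\dashrightarrow X^{+}$ is the $(K_{X}+D)$-flip of this extremal ray.
\end{stepc}

\begin{stepc}
We prove (ii). The threefold $X^{+}$ is $\mathbb{Q}$-factorial, because it is the flip of an extremal contraction of the $\mathbb{Q}$-factorial klt pair in Step \ref{stepadm} (\cite[Proposition 3.37]{km}). The reduced fiber $Z^{+}$ over $w$ consists of $C^{+}$ and the birational transforms of the other components of $Z$. Conditions (A1) and (A2) follow from the toric description of the flip.

By Lemma \ref{lemcont} (i), the curve $C$ joins two different triangles of $\Sigma(X,B,Z)$. Gluing them along the side corresponding to $C$ gives a quadrilateral. The surface $\Sigma(X^{+},B^{+},Z^{+})$ is obtained by dividing this quadrilateral along its other diagonal, with the same gluings along its four outer sides. The underlying surface and its set of vertices are unchanged, so (A3) holds.

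By (A4) for $X$, there are $\mathbb{Q}$-divisors on $X$ of degree zero on $C$ with arbitrary rational degrees on the other components of $Z$. They descend to $R$ by Lemma \ref{lemcont} (ii). Their pullbacks to $X^{+}$ have degree zero on $C^{+}$ and the same degrees on the other components of $Z^{+}$. Together with $K_{X^{+}}\cdot C^{+}\neq0$, this gives (A4) for $X^{+}$.

Both $X$ and $X^{+}$ have rational singularities. So the higher direct images on $T$ of their structure sheaves can be computed on a common resolution, and (A5) holds for $X^{+}$.
\end{stepc}

\begin{stepc}
We prove (iii). Let $W$ be the normalization of the graph of $X\dashrightarrow X^{+}$. In the toric model, $W$ is given by subdividing $\sigma$ along both diagonals. It has a single exceptional divisor $E$, and the map $E\to C\times C^{+}$ is finite, of degree $d>0$ say. Let $\alpha$ and $\beta$ be the pullbacks of $-K_{X}$ and $-K_{X^{+}}$ to $W$. By the negativity lemma, $\alpha=\beta+cE$ with $c>0$. The images of $E$ in $X$ and $X^{+}$ are curves, so $\alpha^{2}\cdot E=\beta^{2}\cdot E=0$. Therefore
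\begin{equation*}
\begin{split}
\alpha^{3}-\beta^{3}&=c\,(\alpha^{2}+\alpha\beta+\beta^{2})\cdot E\\
&=cd\,(-K_{X}\cdot C)(-K_{X^{+}}\cdot C^{+})<0.
\end{split}
\end{equation*}
This proves the proposition.\qedhere
\end{stepc}
\end{proof}

\section{Proofs of the main results and corollaries}\label{sec3}

\subsection{Construction of annular models}
Let $Y$ be a smooth projective toric threefold with toric boundary $B_{Y}$. A {\em cycle} in $Y$ is a connected union $\Gamma$ of invariant curves such that each fixed point in $\Gamma$ lies on exactly two components. It is a nodal curve of arithmetic genus one, and $\omega_{\Gamma}\simeq\cO_{\Gamma}$.

\begin{lem}\label{lemconst}
Let $\Gamma\subset Y$ be a cycle which is not contained in any component of $B_{Y}$. Let $H$ be a very ample divisor, and let $A$ be a divisor such that $\mathcal{I}_{\Gamma}(A)$ is globally generated. Let $F\in|A+H|$ be a divisor which meets every component of $\Gamma$, and which meets $\Gamma$ transversally and only at smooth points of $\Gamma$. Let $\mu\colon X\to Y$ be the blow-up of the points of $F\cap\Gamma$. Denote the birational transforms of $B_{Y}$ and $\Gamma$ by $B$ and $Z$.

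Then $B$ is a simple normal crossing divisor with $K_{X}+B\sim0$, and there is a contraction $\pi\colon X\to T$ of $Z$ to a point $w$ which makes $(X,B)$ an annular model.
\end{lem}

\begin{proof}
Each blown-up point lies on exactly two components of $B_{Y}$. Hence $B$ is a simple normal crossing divisor, $K_{X}+B=\mu^{*}(K_{Y}+B_{Y})\sim0$, and (A2) holds. The exceptional divisor over a point of $F\cap\Gamma$ has degree one on one component of $Z$ and degree zero on the others. This gives (A4). We check the remaining conditions in three steps.

\begin{stepd}
We construct $\pi$ and prove (A1). Let $E$ be the sum of the $\mu$-exceptional divisors, and put
$$S=\mu^{*}A-E,\qquad L=S+\mu^{*}H.$$
We have $\mathcal{I}_{\Gamma}\cdot\cO_{X}=\mathcal{I}_{Z}(-E)$. So $\mathcal{I}_{Z}(S)$ is globally generated, and neither $|S|$ nor $|L|$ has a base point outside $Z$. The birational transform of $F$ belongs to $|L|$ and is disjoint from $Z$. Hence $|L|$ is base point free and $\cO_{Z}(L)\simeq\cO_{Z}$.

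Let $C\not\subset Z$ be an irreducible curve. Then $S\cdot C\geq0$ and $\mu^{*}H\cdot C\geq0$. If the second number is zero, then $C\subset E$, and the first one is positive. Thus $L\cdot C>0$. So $L$ defines a birational morphism $\pi\colon X\to T$ onto a normal projective threefold which contracts exactly $Z$.
\end{stepd}

\begin{stepd}
We prove (A5). We have $\cO_{Z}(-S)\simeq\cO_{Z}(\mu^{*}H)$. Since $\mathcal{I}_{Z}(S)$ is globally generated, $\mathcal{I}_{Z}^{k}/\mathcal{I}_{Z}^{k+1}$ is a quotient of a direct sum of copies of $\cO_{Z}(k\mu^{*}H)$. For $k\geq1$ this line bundle is ample on $Z\simeq\Gamma$, and its first cohomology vanishes by Serre duality. Hence $H^{1}(Z,\mathcal{I}_{Z}^{k}/\mathcal{I}_{Z}^{k+1})=0$ for all $k\geq1$. The theorem on formal functions gives
$$(R^{1}\pi_{*}\cO_{X})_{w}\simeq H^{1}(Z,\cO_{Z})\simeq\mathbb{C}.$$
\end{stepd}

\begin{stepd}
We prove (A3). The surface $\Sigma(X,B,Z)$ equals $\Sigma(Y,B_{Y},\Gamma)$. Its triangles come from the triangulation of the sphere defined by the fan of $Y$, and they are glued cyclically along common sides. So the surface is orientable. The triangles around an interior vertex would form a closed chain, and this chain would use every glued side. The component of $B_{Y}$ corresponding to that vertex would then contain $\Gamma$, contrary to our hypothesis. Hence all vertices lie on the boundary, and the surface retracts onto a circle. It is therefore an annulus.\qedhere
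\end{stepd}
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The curve $\Gamma$ is a cycle in $\mathbb{P}^{3}$ which lies in no plane, and its ideal is generated by two quadrics. Apply Lemma \ref{lemconst} with $H$ a plane, $A=2H$, and $F$ the given cubic. We obtain an annular model $(X,B)$ over some $(T,w)$, and $B\in|-K_{X}|$ has simple normal crossings. Moreover,
$$-K_{X}\sim4\mu^{*}H-2E=2S.$$
The quadrics containing $\Gamma$ give a pencil in $|S|$ whose base locus is $Z$.

We show by induction on $n$ that $X_{n}$, with the birational transform of $B$, is an annular model over $(T,w)$. Suppose that this holds for some $n$, and let $Z_{n}$ be the reduced fiber over $w$. Then $X_{n}\setminus Z_{n}\simeq X\setminus Z$. So the birational transform of the pencil has no base point outside $Z_{n}$. Hence $K_{X_{n}}\cdot C\leq0$ for every irreducible curve $C\not\subset Z_{n}$. A sum of two closed convex subcones of the pointed cone $\NE(X_{n})$ is closed, and therefore
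$$\NE(X_{n})=\NE(X_{n})_{K_{X_{n}}\leq0}+\sum_{C\subset Z_{n}}\mathbb{R}_{\geq0}[C].$$
Thus every $K_{X_{n}}$-positive extremal ray is spanned by a component of $Z_{n}$. Proposition \ref{propflip} now gives (i) and (ii) for $X_{n}$. It also shows that every possible $X_{n+1}$ is an annular model, which completes the induction.

Finally we consider products. The variety $X_{n}\times\mathbb{P}^{m}$ is $\mathbb{Q}$-factorial and klt, and
$$\NE(X_{n}\times\mathbb{P}^{m})=\NE(X_{n})\times\NE(\mathbb{P}^{m}).$$
Its $K$-positive extremal rays are exactly those coming from $X_{n}$. Such a ray is admissible: pull back the boundary $D$ from Step \ref{stepadm} in the proof of Proposition \ref{propflip}, and add a small general ample $\mathbb{Q}$-divisor. Its flip is $X_{n+1}\times\mathbb{P}^{m}$. So the same conclusions hold for $X\times\mathbb{P}^{m}$.
\end{proof}

\begin{rem}
The first step is easy to see directly. Each component of $Z$ has normal bundle $\cO(-2)\oplus\cO(-2)$. We blow it up and contract the other ruling of the exceptional quadric surface. The flipped curve is a curve of transversal $A_{1}$-singularities, and $(-K)^{3}$ changes from $-32$ to $-30$. The canonical degree of each of the two adjacent components rises from $2$ to $3$.
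\end{rem}

\subsection{Proof of Theorem \ref{thmbig}}

\begin{proof}[Proof of Theorem \ref{thmbig}]
Start with the fan of $\mathbb{P}^{3}$, whose rays are generated by $e_{1},e_{2},e_{3}$ and $e_{0}=-e_{1}-e_{2}-e_{3}$. Take the star subdivision at $a=e_{1}+e_{2}+e_{3}$, and then at $b=e_{1}+e_{2}+a$. Each subdivision is the blow-up of a fixed point, so we obtain a smooth projective toric threefold $Y$. Its fan contains the maximal cones
$$\langle e_{2},e_{3},a\rangle,\quad\langle e_{1},e_{3},a\rangle,\quad\langle e_{1},a,b\rangle,\quad\langle e_{1},e_{2},b\rangle,\quad\langle e_{2},a,b\rangle.$$
In this cyclic order, consecutive cones meet along
$$\langle e_{3},a\rangle,\quad\langle e_{1},a\rangle,\quad\langle e_{1},b\rangle,\quad\langle e_{2},b\rangle,\quad\langle e_{2},a\rangle.$$
The five corresponding invariant curves form a cycle $\Gamma$. No ray is common to these five two-dimensional cones, so no invariant prime divisor contains $\Gamma$.

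Apply Lemma \ref{lemconst} with $A$ sufficiently ample and $F$ general. We obtain a smooth rational annular model $(X,B)$, where $B\in|-K_{X}|$ has simple normal crossings. The cycle $\Gamma$ lies over the fixed point of $\mathbb{P}^{3}$ outside the plane corresponding to $e_{0}$. Hence the pullback of this plane to $X$ is a component of $B$, and $-K_{X}\sim B$ is big. By applying Proposition \ref{propflip} repeatedly, we obtain an infinite sequence of flips of admissible $K$-positive extremal rays.
\end{proof}

\subsection{Proofs of the remaining results}
From now on $X$ is the threefold in Theorem \ref{thmmain}, and we keep the notation from the proof of that theorem.

\begin{proof}[Proof of Corollary \ref{corindex}]
We have $(-K_{X})^{3}=64-12\cdot8=-32$. By Proposition \ref{propflip} (iii), the sequence $(-K_{X_{n}})^{3}$ is strictly increasing. To obtain the displayed inequalities, it remains to show that all its terms are nonpositive.

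Take a projective resolution $g\colon W\to X_{n}$ which is an isomorphism outside $Z_{n}$ and on which the pencil defines a morphism to $\mathbb{P}^{1}$. Let $M$ be a general fiber and put $S_{n}=g_{*}M$. Then $-K_{X_{n}}\sim2S_{n}$. We can write $g^{*}S_{n}=M+G$, where $G$ is supported over $w$. Since $M|_{M}\sim0$, the projection formula gives
$$S_{n}^{3}=(g^{*}S_{n})^{2}\cdot M=(G|_{M})^{2}.$$
The surface $M$ maps birationally onto its image in $T$, and this map contracts the support of $G|_{M}$. So $(G|_{M})^{2}\leq0$ by the Hodge index theorem.

The numbers $(-K_{X_{n}})^{3}$ are distinct, so the $X_{n}$ are pairwise non-isomorphic. If $rK_{X_{n}}$ is Cartier, then $(-K_{X_{n}})^{3}$ belongs to the finite set $r^{-3}\mathbb{Z}\cap[-32,0]$. For each $r$ this happens for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormodels}]
Let $H_{T}$ be a general very ample divisor on $T$. Let $\pi_{n}\colon X_{n}\to T$ be the models in Corollary \ref{corindex}, and let $B_{n}$ be the birational transform of $B$. Put $\Theta_{n}=B_{n}+\pi_{n}^{*}H_{T}$. By Bertini's theorem, $(X_{0},\Theta_{0})$ is log smooth. Each $\pi_{n}$ is small and $K_{X_{n}}+\Theta_{n}\sim\pi_{n}^{*}H_{T}$. So all the pairs are crepant to one pair on $T$, and they are log canonical. Their log canonical divisors are semi-ample and big. The last property follows from Theorem \ref{thmmain} and Corollary \ref{corindex}.
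\end{proof}

We close by locating $X$ with respect to the potentially klt class.

\begin{prop}\label{proppklt}
All potential log discrepancies of $X$ are nonnegative. They vanish for the four divisors obtained by blowing up the components of $Z$. In particular, $X$ is not potentially klt.
\end{prop}

\begin{proof}
The first assertion holds because $B\sim-K_{X}$ and $(X,B)$ is log canonical. Let $C_{1},\dots,C_{4}$ be the components of $Z$, and let $P_{i}$ be the exceptional divisor of the blow-up of $C_{i}$. Then $\sigma_{P_{i}}(-K_{X})\leq A(P_{i},X,0)=2$.

Fix an ample divisor $N$ on $X$ and a rational number $\epsilon>0$. Take any effective $\mathbb{Q}$-divisor $D\equiv-K_{X}+\epsilon N$. Let $S$ be a member of the pencil which is general with respect to $D$. It is a smooth surface, $S|_{S}\sim Z$, and on $S$ we have $Z\cdot C_{i}=-1$ for each $i$. At the generic point of $C_{i}$, the two generators of the pencil form a regular system of parameters. Hence
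$$D|_{S}=\sum_{i}{\rm ord}_{P_{i}}(D)\,C_{i}+D',$$
where $D'$ is effective and contains no $C_{i}$. Intersecting with $Z$, we get
$$-8+\epsilon N\cdot Z=D\cdot Z\geq-\sum_{i}{\rm ord}_{P_{i}}(D).$$
General members of sufficiently divisible multiples of the big divisor $-K_{X}+\epsilon N$ approximate all four numbers $\sigma_{P_{i}}(-K_{X}+\epsilon N)$ at once. Letting $\epsilon\to0$, we obtain $\sum_{i}\sigma_{P_{i}}(-K_{X})\geq8$. So each of the four terms equals $2$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{bchm}
C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan,
Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CJL]{cjl}
S.~R.~Choi, S.~Jang, D.-W.~Lee,
Admissible extremal rays and the anticanonical minimal model program,
preprint (2026), arXiv:2611.04145.

\bibitem[CP]{choipark}
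S.~R.~Choi, J.~Park,
Potentially non-klt locus and its applications,
Math. Ann. \textbf{366} (2016), 141--166.

\bibitem[FST]{fst}
S.~Fomin, M.~Shapiro, D.~Thurston,
Cluster algebras and triangulated surfaces. Part I: Cluster complexes,
Acta Math. \textbf{201} (2008), 83--146.

\bibitem[F]{fujita}
T.~Fujita,
Semipositive line bundles,
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983), 353--378.

\bibitem[HTU]{htu}
P.~Hacking, J.~Tevelev, G.~Urz\'ua,
Flipping surfaces,
J. Algebraic Geom. \textbf{26} (2017), 279--345.

\bibitem[HH]{huhuang}
Z.~Hu, Z.~Huang,
Termination and finiteness of log canonical MMPs with an ample divisor in the boundary,
preprint (2026), arXiv:2612.37599.

\bibitem[KM]{km}
J.~Koll\'ar, S.~Mori,
{\em Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem[L]{lesieutre}
J.~Lesieutre,
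The diminished base locus is not always closed,
Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[NXY]{nxy}
J.~Nicaise, C.~Xu, T.~Y.~Yu,
The non-archimedean SYZ fibration,
Compos. Math. \textbf{155} (2019), 953--972.

\bibitem[R]{reid}
M.~Reid,
Decomposition of toric morphisms,
in {\em Arithmetic and geometry, Vol. II}, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 395--418.

\end{thebibliography}

\end{document}
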